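\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}

\title{Exact Data Augmentation with P\'olya Inverse Gamma:\\ A Polar Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent He, Polson and Xu represent the P\'olya Inverse Gamma (P-IG) distribution as an infinite sum of independent variables, and simulate it approximately. We replace the sum by an exact formula in one uniform and one exponential variable, valid for every real shape $n>0$ and every tilt $c\ge0$. The formula extends to all of Thorin's class, which it characterizes, and it contains the Box--Muller and Kanter formulas. It leads to a finite, exact sampler whose expected cost is bounded by an absolute constant over the whole P-IG family and the whole P\'olya-Gamma family. We also determine when a posterior containing any number of gamma functions can be augmented by a single scale variable. For gamma shape inference, the resulting Gibbs sampler has bounded expected cost per iteration and spectral gap at least $1/3$, uniformly in the data and the sample size.
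\end{abstract}

\section{Introduction}

Shape, dispersion and concentration parameters enter a likelihood through gamma functions, so their conditional posteriors are nonstandard. \citet*{hpx}, henceforth HPX, address this with the P-IG distribution, which turns $1/\Gamma$ into a normal mixture. Their Theorem 1 expresses a P-IG variable as an infinite sum of generalized inverse Gaussian (GIG) variables. Their Proposition 1 augments a posterior with one latent variable for each gamma factor. In practice the sum must be truncated, and the number of latent variables grows with the sample size.

We show that both costs can be avoided. Write the Laplace exponent at a nonreal point $\lambda$ as $W+\lambda T$, with $W$ and $T$ real. Choose a ray in the upper half-plane uniformly at random, and follow it until $W$ reaches an independent exponential level. The value of $T$ at that point has exactly the required distribution. Theorem \ref{thm:pig} states this for P-IG, and Theorem \ref{thm:polar} identifies all the laws for which the construction works. Theorem \ref{thm:alg} converts it into an algorithm with no truncation, numerical integration or root-finding error. Proposition \ref{prop:one} then reduces the latent variables to one, under a condition that is necessary and sufficient. Table \ref{tab} summarizes the changes.

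\begin{table}[h]
\caption{Comparison of Results}\label{tab}
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
 & HPX & This paper\\ \midrule
Representation & infinitely many GIG variables & one uniform, one exponential\\
Range & P-IG$(1,c)$ & P-IG$(n,c)$; all of Thorin's class\\
P-IG simulation & approximate & exact; at most $40$ evaluations on average\\
Latent variables & one per gamma factor & one when possible, otherwise two\\
Gap for gamma shape & arbitrarily small (Proposition \ref{prop:shape}) & at least $1/3$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Connections with Existing Work}

The mixture representation of $1/\Gamma$ goes back to \citet{hartman} and \citet{ry}. HPX observe that P-IG is a generalized gamma convolution (GGC) and give its Thorin density. \citet*{his} avoid P-IG variables altogether: they handle $\Gamma(x)^{-n}$, for integer $n$, with $n-1$ beta variables and a Metropolis--Hastings correction. For the P\'olya-Gamma law PG$(b,c)$, the exact sampler of \citet*{psw} treats integer $b$ at a cost linear in $b$. \citet*{wps} add a sampler for real $b\ge1$ that rests on a numerically checked conjecture, and an approximate sampler for large $b$.

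The closest precedents for our representation are the formulas of \citet{bm}, \citet{kanter} and \citet*{cms} for normal and stable laws. The stable formulas come from inverting the transform along a path of steepest descent \citep{zolotarev}, and \citet{bondesson} gives an inversion formula of that kind for GGC densities. These paths are the level curves of our function $T$. What is new here, to our knowledge, is that the separation into a uniform angle and an independent exponential level requires no scaling property. It holds throughout the class of \citet{thorin}.

Other general methods are available. Rejection algorithms driven by a characteristic function \citep{dev81,bp} assume integrability and smoothness, and decide acceptance through a Fourier integral. Coupling from the past for Dirichlet means \citep{dj} concerns finite Thorin measures, whereas those of P-IG and PG are infinite. \citet{grabchak} treats tempered stable laws of infinite variation. Our algorithm finishes with the inversion--rejection device of \citet{dev86}.

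Section \ref{sec:polar} presents the representation and the sampler. Section \ref{sec:da} develops the augmentation, Section \ref{sec:ex} applies it, and Section \ref{sec:disc} discusses its limits. The longer proofs are in the appendices.

\section{Polar Representation of the P-IG Distribution}\label{sec:polar}

Let $\HH=\{\lambda:\Im\lambda>0\}$. For a function $\Phi$ analytic on $\HH$, put
\begin{equation}\label{eq:TW}
T(\lambda)=\frac{\Im\Phi(\lambda)}{\Im\lambda},\qquad
W(\lambda)=\Re\Phi(\lambda)-T(\lambda)\Re\lambda,
\qquad\text{so that}\quad \Phi=W+\lambda T.
\end{equation}
Throughout, $\Theta$ is uniform on $(0,\pi)$ and $\cE$ is an independent standard exponential variable. Square roots are principal, $\log\Gamma$ is the branch analytic on the right half-plane and real on $(0,\infty)$, $\psi$ is its derivative, and $\gamma=-\psi(1)$.

\subsection{P-IG$(n,c)$ Distribution}

\begin{definition}
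Let $G(s)=\log\Gamma(1+s)+\gamma s$. For real $n>0$ and $c\ge0$, we write $X\sim\text{P-IG}(n,c)$ if $E(e^{-\lambda X})=e^{-\Phi(\lambda)}$ for $\lambda\ge0$, where
\begin{equation}\label{eq:pig}
\Phi(\lambda)=n\big\{G(\sqrt{c^2+\lambda})-G(c)\big\}.
\end{equation}
\end{definition}

Theorem 1 of HPX states that $\text{P-IG}(1,c)\overset{D}{=}\sum_{k\ge1}\text{GIG}(-\frac32,2c^2,\frac1{2k^2})$, with independent summands. The next theorem replaces this series.

\begin{theorem}\label{thm:pig}
Let $n>0$ and $c\ge0$, and define $T$ and $W$ by \eqref{eq:TW} and \eqref{eq:pig}.
\begin{enumerate}
\item[(a)] The equation $W(Re^{i\Theta})=\cE$ has a unique solution $R>0$, and
\[
T(Re^{i\Theta})=\frac{n\,\Im G\big(\sqrt{c^2+Re^{i\Theta}}\big)}{R\sin\Theta}\ \sim\ \text{P-IG}(n,c).
\]
\item[(b)] The algorithm of Section \ref{sec:alg} returns an exact P-IG$(n,c)$ variable after at most $40$ evaluations of $(\log\Gamma,\psi)$ on average, when it is started from
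\[
r_0=\begin{cases}y_0^2,&c<y_0,\\[1mm]
\Big(\dfrac{4c^3}{n\{G'(c)-cG''(c)\}}\Big)^{1/2},&c\ge y_0,\end{cases}
\qquad\text{where}\quad
y_0=\begin{cases}n^{-1/3},&n\ge1,\\[1mm] \dfrac1{n\log(e/n)},&n<1.\end{cases}
\]
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{app:scale}. \end{proof}

\subsection{General Thorin Class}

\begin{definition}[\citealp{thorin,bondesson}]
A law on $\mathbb R$ belongs to Thorin's class if $E(e^{-\lambda X})=e^{-\Phi(\lambda)}$ for purely imaginary $\lambda$, where
\begin{equation}\label{eq:thorin}
\Phi(\lambda)=\kappa\lambda-\frac{\sigma^2\lambda^2}{2}
+\int_{\mathbb R\setminus\{0\}}\Big\{\log\Big(1+\frac\lambda t\Big)-\frac{\lambda t}{1+t^2}\Big\}U(dt).
\end{equation}
Here $\kappa\in\mathbb R$, $\sigma\ge0$, and the Thorin measure $U\ge0$ satisfies $\int\log(1+t^{-2})\,U(dt)<\infty$.
\end{definition}

Every such triple $(\kappa,\sigma,U)$ defines a law, and \eqref{eq:thorin} is analytic on $\HH$. The law is degenerate only if $\sigma=0$ and $U=0$. If $U$ lives on $(0,\infty)$ and $\Phi(\lambda)=\int\log(1+\lambda/t)\,U(dt)$ is finite for $\lambda>0$, then $\Phi$ is the Laplace exponent of a GGC on $[0,\infty)$. Tilting that law by $e^{-\tau x}$ shifts $U$ to the right by $\tau$.

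\begin{theorem}\label{thm:polar}
Let $X$ be nondegenerate and in Thorin's class. For each $\theta\in(0,\pi)$, the map $r\mapsto W(re^{i\theta})$ is an increasing bijection of $(0,\infty)$. If $R$ solves $W(Re^{i\Theta})=\cE$, then
\[
X\overset{D}{=}T(Re^{i\Theta}).
\]
Conversely, suppose that $\Phi$ is analytic on $\HH$ and that $E(e^{-i\zeta X})=e^{-\Phi(i\zeta)}$ for all $\zeta>0$. If $W$ is nondecreasing along every ray, then $X$ is in Thorin's class.
\end{theorem}
\begin{proof} See Appendix \ref{app:polar}. \end{proof}

\begin{remark}
Classical generators arise when the equation for $R$ can be solved by hand. The exponent $-\lambda^2/2$ gives the Box--Muller variable $-\sqrt{2\cE}\cos\Theta$. The exponent $-i\lambda$ gives the Cauchy variable $-\cot\Theta$. The exponent $\lambda^\alpha$, with $0<\alpha<1$, gives Kanter's formula
\[
\frac{\sin\alpha\Theta}{\sin\Theta}\Big(\frac{\sin((1-\alpha)\Theta)}{\cE\sin\Theta}\Big)^{(1-\alpha)/\alpha}.
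\]
\end{remark}

Gamma functions are linked to Thorin's class by the following form of Poisson's integral formula.

\begin{lemma}\label{lem:poisson}
For $\alpha,\beta,s>0$,
\[
s=\frac1\pi\int_0^\infty\log\Big(1+\frac{s^2}{y^2}\Big)dy,\qquad
\log\frac{\Gamma(\alpha+\beta s)}{\Gamma(\alpha)}=\frac\beta\pi\int_0^\infty\log\Big(1+\frac{s^2}{y^2}\Big)\Re\psi(\alpha+i\beta y)\,dy.
\]
\end{lemma}
\begin{proof}
By scaling we may take $\beta=1$. With sums over $k\in\{\alpha,\alpha+1,\dots\}$,
\[
\psi(\alpha+s)=\psi(\alpha)+\sum_k\frac{s}{k(k+s)},\qquad
\Re\psi(\alpha+iy)=\psi(\alpha)+\sum_k\frac{y^2}{k(k^2+y^2)}.
\]
The kernel $2s/\{\pi(s^2+y^2)\}$ has mass one on $y>0$, and it integrates $y^2/(k^2+y^2)$ to $s/(k+s)$. It therefore integrates $\Re\psi(\alpha+iy)$ to $\psi(\alpha+s)$. Integration in $s$ gives both identities.
\end{proof}

In particular, \eqref{eq:pig} can be written as
\begin{equation}\label{eq:m}
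\Phi(\lambda)=\frac n\pi\int_0^\infty\log\Big(1+\frac{\lambda}{c^2+y^2}\Big)m(y)\,dy,\qquad
m(y)=\Re\psi(1+iy)+\gamma=\sum_{k\ge1}\frac{y^2}{k(k^2+y^2)}.
\end{equation}
This holds for $\lambda>0$, and on $\HH$ by analytic continuation. It recovers the Thorin density stated by HPX.

\subsection{Exact Simulation}\label{sec:alg}

In general, a root finder reaches $R$ only in the limit. For an exact draw it suffices to locate $\log R$ in a cell of a suitable partition, and then to redraw it within that cell. Put
\[
\Psi(r)=W(ir)=-\log|E(e^{irX})|.
\]
The algorithm takes a guess $r_0>0$ for $\Psi^{-1}(\cE)$. The guess may be a constant or a function of $\cE$.

\begin{enumerate}
\item Draw $\Theta$ and $\cE$. Write $w(y)=W(e^{y+i\Theta})$, so that $w'(y)=-e^y\,\Im\Phi'(e^{y+i\Theta})/\sin\Theta$.
\item Find the integer $j$ with $w(j)\le\cE<w(j+1)$. To do so, start at $j_0=\lfloor\log r_0\rfloor$, test the points at distance $1,2,4,\dots$ from $j_0$ on the appropriate side, and then bisect. Set $[y_-,y_+)=[j,j+1)$.
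\item Halve the interval, preserving $w(y_-)\le\cE<w(y_+)$, until
\begin{equation}\label{eq:stop}
y_+-y_-\le\tfrac18\sin\Theta\qquad\text{and}\qquad w(y_+)-w(y_-)\le\tfrac14.
\end{equation}
\item Draw $y$ uniformly from $[y_-,y_+)$, and accept it with probability
\[
e^{-1/4}\,\frac{w'(y)\,e^{-w(y)}}{w'(y_-)\,e^{-w(y_-)}}.
\]
Repeat this step until acceptance, and return $T(e^{y+i\Theta})$.
\end{enumerate}

We use the customary model with exact real arithmetic and uniform variates \citep{dev86}. An \emph{evaluation} is one computation of $(\Phi,\Phi')$ at a point of $\HH$. Each is accompanied by a bounded number of elementary operations.

\begin{theorem}\label{thm:alg}
For every nondegenerate law in Thorin's class and every guess $r_0$, the algorithm stops almost surely and its output has exactly that law. The expected number of evaluations is at most
\[
20+2E\log_2(1+\Delta),\qquad\text{where}\quad\Delta=\big|\log r_0-\log\Psi^{-1}(\cE)\big|.
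\]
\end{theorem}
\begin{proof} See Appendix \ref{app:alg}. \end{proof}

The cost is thus bounded over all of Thorin's class, given an inverse of the modulus of the characteristic function that is accurate to a fixed factor. A constant guess is often enough. By Lemma \ref{lem:scale} below, the reciprocal of the standard deviation works whenever the kurtosis is bounded. That lemma also gives Theorem \ref{thm:pig}(b) and the following.

\begin{corollary}\label{cor:pg}
For all real $b>0$ and $c$, the law PG$(b,c)$ can be sampled exactly with at most $31$ evaluations on average.
\end{corollary}
\begin{proof} See Appendix \ref{app:scale}. \end{proof}

\section{MCMC with One Auxiliary Variable}\label{sec:da}

Consider a proper posterior density
\begin{equation}\label{eq:post}
p(x)\propto x^{q-1}e^{-ax^2+bx}\prod_{j=1}^k\Gamma(\alpha_j+\beta_jx)^{-n_j},\qquad x>0,
\end{equation}
where $q,\alpha_j,\beta_j>0$, $a\ge0$, and $b$ and the exponents $n_j$ are arbitrary real numbers. Since $\Gamma(\beta x)=\Gamma(1+\beta x)/(\beta x)$, this covers every posterior in Proposition 1 of HPX. Define
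\[
g(s)=\sum_jn_j\{\log\Gamma(\alpha_j+\beta_js)-\log\Gamma(\alpha_j)\},\qquad
D=\sum_jn_j\beta_j,\qquad B_*=-\inf_{y>0}\Re g'(iy).
\]
As in HPX, PTN$(q,a,b)$ denotes the power truncated normal law, with density proportional to $x^{q-1}e^{-ax^2+bx}$ on $x>0$.

\begin{proposition}\label{prop:one}
The density \eqref{eq:post} has a representation
\begin{equation}\label{eq:mix}
p(x)=x^{q'-1}e^{b'x}\int_{[0,\infty)}e^{-\omega x^2}\,\nu'(d\omega),
\end{equation}
with $q',b'$ real and $\nu'$ a positive measure, if and only if $D\ge0$. This condition is automatic when $a=0$. When it holds, $B_*$ is finite, and for each $B\ge B_*$ there is a GGC $\nu$ with Laplace exponent $g(\sqrt\lambda)+B\sqrt\lambda$. Consequently
\begin{equation}\label{eq:aug}
p(x)\propto\int x^{q-1}e^{-(a+\omega)x^2+(b+B)x}\,\nu(d\omega).
\end{equation}
When $D<0$, one additional gamma variable suffices to make the conditional law of $x$ a PTN.
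\end{proposition}

\begin{proof}
The function $\Re g'(iy)$ is continuous on $[0,\infty)$ and equals $D\log y+O(1)$ at infinity. Hence $B_*$ is finite if $D\ge0$. By Lemma \ref{lem:poisson},
\begin{equation}\label{eq:gB}
g(\sqrt\lambda)+B\sqrt\lambda=\frac1\pi\int_0^\infty\log\Big(1+\frac\lambda{y^2}\Big)\{\Re g'(iy)+B\}\,dy.
\end{equation}
For $B\ge B_*$ this is a GGC exponent. Setting $\lambda=x^2$ gives \eqref{eq:aug}, and hence \eqref{eq:mix}.

Now let $D<0$. Stirling's formula gives $\log p(x)=-ax^2+|D|x\log x+O(x)$ as $x\to\infty$, so propriety forces $a>0$. If \eqref{eq:mix} held, this expansion would rule out any mass of $\nu'$ on $[0,a)$. But then \eqref{eq:mix} would give $\log p(x)\le-ax^2+O(x)$, a contradiction.

For the last claim, multiply and divide \eqref{eq:post} by $\Gamma(1+|D|x)$. The denominator joins the product and raises $D$ to zero. The numerator equals $\int_0^\infty e^{|D|x\log\tau}e^{-\tau}d\tau$, and the integrand changes only the coefficient $b$.
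\end{proof}

The next result bounds the spectral gap by the smallest fraction of observed information. The link between missing information and convergence speed is familiar from \citet*{dlr} and \citet*{lwk}. We use the inequality of \citet{bl}: if $e^{-\ell}$ is a density on an interval and $\ell''>0$, then $\Var h\le E(h'^2/\ell'')$ for smooth square-integrable $h$.

\begin{proposition}[Gibbs Sampler]\label{prop:gibbs}
Under \eqref{eq:aug}, $x\mid\omega\sim\text{PTN}(q,a+\omega,b+B)$, and $\omega\mid x$ is the GGC with exponent
\begin{equation}\label{eq:cond}
\Phi_x(\lambda)=g(\sqrt{x^2+\lambda})-g(x)+B(\sqrt{x^2+\lambda}-x).
\end{equation}
If $\ell=-\log p$ satisfies $\ell''>0$, then the $x$-chain of this Gibbs sampler has spectral gap at least
\[
\varrho=\inf_{x>0}\ \frac{\ell''(x)}{(q-1)/x^2+2a+\{g'(x)+B\}/x}.
\]
\end{proposition}

\begin{proof}
The conditionals are read off from \eqref{eq:aug}. Put
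\[
I(x)=4x^2\Var(\omega\mid x)=-4x^2\Phi_x''(0)=\{g'(x)+B\}/x-g''(x).
\]
The denominator in $\varrho$ is $\ell''+I$. We may assume $\varrho>0$, and then $I/\ell''\le(1-\varrho)/\varrho$. For a bounded function $f(\omega)$, let $h(x)=E(f\mid x)$. Then $h'(x)=-2x\operatorname{Cov}(f,\omega\mid x)$, so $h'^2\le I\Var(f\mid x)$. The Brascamp--Lieb inequality gives
\[
\Var h\le\frac{1-\varrho}{\varrho}\,E\Var(f\mid x)=\frac{1-\varrho}{\varrho}\,(\Var f-\Var h).
\]
Thus the operator $Q:f\mapsto h$ satisfies $\|Q\|^2\le1-\varrho$ on centered functions. The transition operator of the $x$-chain is $QQ^*$, and the bound follows.
\end{proof}

Unless it is degenerate, the law \eqref{eq:cond} is sampled exactly by Theorem \ref{thm:alg}.

\section{Examples}\label{sec:ex}

\subsection{Inference for Gamma Shape}

The first example in HPX is the conjugate posterior of \citet{damsleth},
\begin{equation}\label{eq:dam}
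p(x)\propto\frac{\Gamma(1+\delta x)}{\Gamma(x)^\delta}\,(\delta\mu)^{-\delta x},\qquad\mu>1.
\end{equation}
Here $\delta$ is the sum of the prior and observed sample sizes, and $\mu$ is a ratio of arithmetic to geometric means. For integer $\delta$, the HPX sampler draws one gamma variable $\tau$ and $\delta$ independent P-IG$(1,x)$ variables with sum $S$. It then draws $x$ from PTN$(\delta+1,S,\delta\{\gamma-\log(\delta\mu/\tau)\})$.

In the notation of \eqref{eq:post}, we have $q=\delta+1$, $a=0$, $b=-\delta\log(\delta\mu)$, $D=0$ and
\[
g(s)=\delta\log\Gamma(1+s)-\log\Gamma(1+\delta s).
\]

\begin{proposition}\label{prop:shape}
Let $\delta\ge2$ be real and let $\mu>1$. Then $B_*=\delta\log\delta$. With $B=B_*$, the Gibbs sampler alternates between \eqref{eq:cond} and $x\mid\omega\sim\text{PTN}(\delta+1,\omega,-\delta\log\mu)$.
\begin{enumerate}
\item[(a)] Its spectral gap is at least $1/3$.
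\item[(b)] An exact iteration takes at most $40$ evaluations and $\sqrt e$ gamma proposals on average.
\item[(c)] For integer $\delta$, the HPX sampler has gap at most $2(\bar x+2)/\bar x^2$, even with exact P-IG draws. Here $\bar x$ is the posterior mean, which tends to infinity as $\mu\downarrow1$.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix \ref{app:shape}. \end{proof}

\subsection{Negative Binomial and Multinomial-Dirichlet Models}

Take negative binomial counts $y_1,\dots,y_n$, with a gamma prior on the dispersion $r$. Given the regression coefficients, the gamma functions in the posterior of $r$ are $\prod_i\Gamma(y_i+r)/\Gamma(r)$. Hence $D=0$, and one variable replaces the $2n$ gamma and P-IG variables of HPX. The subsequent update of the coefficients uses fresh P\'olya-Gamma variables with noninteger shapes $r+y_i$. Corollary \ref{cor:pg} supplies these exactly.

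In the multinomial-Dirichlet model with $S$ documents, $K$ topics and counts $n_{sk}$, each factor $\prod_s\Gamma(\alpha_k+n_{sk})/\Gamma(\alpha_k)$ also has $D=0$. Retaining the $S$ beta variables of HPX gives $S+K$ latent variables in place of $S(1+2K)$. Under gamma priors, the $\alpha_k$ remain conditionally independent PTN variables.

\section{Discussion}\label{sec:disc}

Two elementary random variables generate any law in Thorin's class from its exponent. This makes P-IG and P\'olya-Gamma augmentation exact, at a cost that does not depend on shape or tilt. It also allows the latent variable to be chosen for good mixing, since neither its density nor a series for it is needed.

Our cost bounds count special-function evaluations in exact arithmetic. We have not optimized the constants, analyzed rounding error or measured running times. For a general Thorin law, exactness is unconditional, but bounded cost relies on a reasonable guess $r_0$. The target \eqref{eq:dam} is log-concave and could also be sampled directly, so Proposition \ref{prop:shape} is best read as a comparison of augmentations. A uniform gap for the multivariate Dirichlet posterior is a natural next question.

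\appendix

\section{Proof of Theorem \ref{thm:polar}}\label{app:polar}

Write $\lambda=u+iv=re^{i\theta}$ and $J=-\Im\Phi'/v$. By \eqref{eq:TW}, $W=-\Im(e^{-i\theta}\Phi)/\sin\theta$. Hence, for any analytic $\Phi$,
\begin{equation}\label{eq:der}
\partial_rW=rJ,\qquad\partial_uT=-J.
\end{equation}

\paragraph{The random point.} For the exponent \eqref{eq:thorin}, $J=\sigma^2+\int|\lambda+t|^{-2}U(dt)>0$. The map $\Phi\mapsto W$ is real-linear and sends $\lambda$ to zero. Applying \eqref{eq:der} to each term of \eqref{eq:thorin}, all of which vanish at the origin, gives
\begin{equation}\label{eq:Wint}
W(re^{i\theta})=\frac{\sigma^2r^2}2+\int\!\!\int_0^r\frac{s\,ds}{|se^{i\theta}+t|^2}\,U(dt).
\end{equation}
This is continuous and strictly increasing in $r$. It tends to $0$ as $r\downarrow0$ by dominated convergence, and to $\infty$ as $r\to\infty$ by monotone convergence. So $R$ is well defined, and $P(R>r\mid\Theta)=e^{-W(re^{i\Theta})}$. By \eqref{eq:der}, the point $\Lambda=Re^{i\Theta}$ has density $\pi^{-1}Je^{-W}$ with respect to $du\,dv$.

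\paragraph{An application of Stokes' theorem.} Fix $z=i\zeta$ with $\zeta>0$, and set
\[
f=e^{-W-zT},\qquad\eta=\frac{d\lambda}{\lambda-z}-\frac{d\bar\lambda}{\bar\lambda-z}.
\]
Then $|f|=e^{-W}\le1$ and $f(z)=e^{-\Phi(z)}$. The form $\eta$ is closed on $\HH\setminus\{z\}$, and its second term is smooth on $\HH$.

Differentiating $\Phi=W+\lambda T$ gives $dW+\lambda\,dT=(\Phi'-T)\,d\lambda$. Therefore $dW\wedge d\lambda=-\lambda\,dT\wedge d\lambda$. Since $W$ and $T$ are real, the same identity holds with $\bar\lambda$ in place of $\lambda$. As $df=-f(dW+z\,dT)$, we obtain
\[
df\wedge d\lambda=(\lambda-z)f\,dT\wedge d\lambda,\qquad
df\wedge d\bar\lambda=(\bar\lambda-z)f\,dT\wedge d\bar\lambda.
\]
It follows that
\[
d(f\eta)=f\,dT\wedge(d\lambda-d\bar\lambda)=-2ifJ\,du\wedge dv.
\]
Let $\Omega=\{1/\rho<r<\rho,\ \varepsilon<\theta<\pi-\varepsilon\}$, where $\varepsilon\le\pi/6$ and $\rho\ge2\max(\zeta,1/\zeta)$. Apply Stokes' theorem to $\Omega$ with a shrinking disc about $z$ removed. The result is
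\begin{equation}\label{eq:stokes}
f(z)=\frac1\pi\int_\Omega fJ\,du\,dv+\frac1{2\pi i}\int_{\partial\Omega}f\eta.
\end{equation}

\paragraph{The boundary term.} The inner arc contributes $O(1/\rho)$ to $\int_{\partial\Omega}f\eta$. The outer arc contributes at most $4\int_0^\pi e^{-W(\rho e^{i\theta})}d\theta$ in modulus, which tends to zero as $\rho\to\infty$. On each of the two rays,
\[
\eta=\frac{-2iz\sin\varepsilon}{(\lambda-z)(\bar\lambda-z)}\,dr,\qquad
|\bar\lambda-z|^2\ge|\lambda-z|^2\ge\frac{r^2+\zeta^2}2.
\]
Each ray therefore contributes at most $\int_0^\infty4\zeta\sin\varepsilon\,(r^2+\zeta^2)^{-1}dr=2\pi\sin\varepsilon$.

Let $\rho\to\infty$ and $\varepsilon\to0$ in \eqref{eq:stokes}. Since $|f|J/\pi$ is the density of $\Lambda$, dominated convergence gives $e^{-\Phi(z)}=E(e^{-zT(\Lambda)})$. This holds for every $\zeta>0$, so $X$ and $T(\Lambda)$ have the same characteristic function.

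\paragraph{The converse.} If $W$ is nondecreasing along rays, then $\Im\Phi'\le0$ on $\HH$ by \eqref{eq:der}. Nevanlinna's representation of $-\Phi'$ yields
\[
\Phi'(\lambda)=\kappa-\sigma^2\lambda+\int_{\mathbb R}\Big(\frac1{\lambda+t}-\frac t{1+t^2}\Big)U(dt),
\]
with $\kappa$ real, $U\ge0$ and $\int(1+t^2)^{-1}U(dt)<\infty$. Now $\Re\Phi(i\zeta)\to0$ as $\zeta\downarrow0$, and its derivative in $\zeta$ is $-\Im\Phi'(i\zeta)$. Integrating over $0<\zeta<1$ gives
\[
\frac12\int\log(1+t^{-2})\,U(dt)\le\Re\Phi(i)<\infty.
\]
In particular $U$ has no atom at zero. Hence $\Phi$ differs from an exponent of the form \eqref{eq:thorin} by a constant $C$. Both characteristic functions tend to one at the origin, so $e^{-C}=1$. \qed

\section{Proof of Theorem \ref{thm:alg}}\label{app:alg}

Taking $\theta=\pi/2$ in \eqref{eq:Wint} gives
\begin{equation}\label{eq:Psi}
\Psi(r)=\frac{\sigma^2r^2}2+\frac12\int\log\Big(1+\frac{r^2}{t^2}\Big)U(dt).
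\end{equation}

\begin{lemma}\label{lem:reg}
Let $w(y)=W(e^{y+i\theta})$. For all real $y$ and $d$:
\begin{enumerate}
\item[(a)] $w'(y+d)\le e^{2|d|/\sin\theta}\,w'(y)$ and $w(y+d)\le e^{2|d|/\sin\theta}\,w(y)$;
\item[(b)] $\Psi(e^{y-1})\le w(y)\le\Psi(e^{y+2\pi/\sin\theta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $w'(y)=\sigma^2e^{2y}+\int|e^{i\theta}+te^{-y}|^{-2}U(dt)$. With $\xi=te^{-y}$, the logarithmic derivative of the integrand in $y$ is $2\Re\{\xi/(e^{i\theta}+\xi)\}$. Its modulus is at most $2/\sin\theta$, because $|e^{i\theta}+\xi|\ge|\xi|\sin\theta$. The Gaussian term has logarithmic derivative $2$. This proves the first inequality. Integrating it over $(-\infty,y]$ proves the second.

(b) Compare \eqref{eq:Wint} and \eqref{eq:Psi} term by term. The claim is clear for the Gaussian term. For fixed $t$, put $x=e^y/|t|$ and $\chi=\operatorname{sgn}(t)\cos\theta$. The inner integral in \eqref{eq:Wint} is
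\[
F(x)=\int_0^x\frac{s\,ds}{1+2\chi s+s^2}.
\]
Since $\chi\le1$,
\[
F(x)\ge\log(1+x)-\frac x{1+x}\ge\frac12\log\Big(1+\frac{x^2}{e^2}\Big).
\]
To see the last step, note that the difference of the two sides vanishes at $0$ and at $\infty$. Its derivative $x\{(1+x)^{-2}-(e^2+x^2)^{-1}\}$ is first positive and then negative. In the other direction,
\[
F(x)-\frac12\log(1+x^2)=\int_0^x\frac{s^2}{1+s^2}\cdot\frac{-2\chi\,ds}{1+2\chi s+s^2}\le\frac{x^2}{1+x^2}\cdot\frac{2\pi}{\sin\theta}.
\]
As a function of $\log x$, $\frac12\log(1+x^2)$ is convex with derivative $x^2/(1+x^2)$. Hence $F(x)\le\frac12\log(1+x^2e^{4\pi/\sin\theta})$. Integration against $U$ completes the proof.
\end{proof}

\paragraph{Exactness.} Condition on $\Theta$ and let $Y=\log R$, which has density $w'e^{-w}$. Among half-open dyadic intervals of length at most one, consider the maximal ones that satisfy \eqref{eq:stop}. They form a partition of $\mathbb R$ that does not depend on $\cE$ or $r_0$. Steps 2 and 3 return the cell of this partition that contains $Y$. Given that cell, $Y$ has density proportional to $w'e^{-w}$ on it.

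By \eqref{eq:stop} and Lemma \ref{lem:reg}(a), the acceptance probability in Step 4 lies in $[e^{-3/4},1]$. Step 4 is thus a valid rejection sampler for the same conditional density. The accepted pair $(\Theta,y)$ has the law of $(\Theta,Y)$, and Theorem \ref{thm:polar} applies.

\paragraph{Cost.} We use $E\log_2(1/\sin\Theta)=1$ and $E\log_2(1+\cE)\le1$.

If the doubling in Step 2 ends at distance $2^k$, that step uses $k+2+(k-1)_+$ evaluations. This is at most $3+2\log_2\max(1,|Y-j_0|)$. By Lemma \ref{lem:reg}(b),
\[
|Y-j_0|\le1+\Delta+\frac{2\pi}{\sin\Theta}\le\frac{8(1+\Delta)}{\sin\Theta}.
\]
The expected cost of Step 2 is therefore at most $11+2E\log_2(1+\Delta)$.

Step 3 stops no later than when $y_+-y_-\le\sin\Theta/\{8(1+\cE)\}$. Indeed, Lemma \ref{lem:reg}(a) and $w(y_-)\le\cE$ then give
\[
w(y_+)-w(y_-)\le\cE\big(e^{1/(4+4\cE)}-1\big)\le\frac{\cE}{3+4\cE}<\frac14.
\]
So Step 3 uses at most $4+\log_2(1+\cE)+\log_2(1/\sin\Theta)$ evaluations, which has mean at most $6$.

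Step 4 uses at most $e^{3/4}<3$ evaluations on average. Each step is almost surely finite, and the three bounds add up to the claim. \qed

\section{Simulating P-IG and PG Random Variables}\label{app:scale}

\begin{lemma}\label{lem:scale}
Let $K,A\ge1$.
\begin{enumerate}
\item[(a)] Suppose a nondegenerate Thorin law has finite variance $V=\sigma^2+\int t^{-2}U(dt)$ and satisfies $\int t^{-4}U(dt)\le KV^2$, that is, its excess kurtosis is at most $6K$. Then the guess $r_0=V^{-1/2}$ gives $E\Delta\le4K$.
\item[(b)] Let a GGC have Thorin measure $U_0$, and put $N(t)=U_0(0,t]$. Suppose that, for some $t_0>0$ and all $t>0$,
\begin{equation}\label{eq:N}
N(t_0)\ge1/A,\qquad N(t)\le A\{(t/t_0)^{1/2}+(t/t_0)^{3/2}\}.
\end{equation}
Tilt the law by $e^{-\tau x}$, where $\tau\ge0$. Take $r_0=t_0$ if $\tau<t_0$. Otherwise take $r_0=V^{-1/2}$, where $V$ is the variance of the tilted law. Then $E\Delta\le20A$.
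\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that
\begin{equation}\label{eq:SK}
\Psi(r_0e^{-y})\le Ke^{-y/2}\quad\text{and}\quad\Psi(r_0e^y)\ge y/K-1\qquad\text{for all }y\ge0.
\end{equation}
Then $\Delta\le K(1+\cE)$ when $\Psi^{-1}(\cE)\ge r_0$, and $\Delta\le2\log(K/\cE)$ otherwise. Since $E\log^+(1/\cE)\le1$, we get $E\Delta\le2K+2\log K+2\le4K$. It remains to verify \eqref{eq:SK}.

(a) By \eqref{eq:Psi}, $\Psi(r)\le Vr^2/2$. The function $\log(1+x)/x=\int_0^1(1+sx)^{-1}ds$ is convex and decreasing. Apply Jensen's inequality, with $x=r^2/t^2$, under the probability measure $V^{-1}\{t^{-2}U(dt)+\sigma^2\delta_\infty\}$. This gives $\Psi(r)\ge(2K)^{-1}\log(1+KVr^2)$. The two bounds imply \eqref{eq:SK}.

(b) If $\tau\ge t_0$, then $V\ge N(\tau)/(4\tau^2)\ge1/(4A\tau^2)$. Hence $\int(t+\tau)^{-4}U_0(dt)\le V/\tau^2\le4AV^2$, and (a) applies with $K=4A$.

Let $\tau<t_0$. Tilting decreases \eqref{eq:Psi}, so
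\[
\Psi(r)\le\int_0^\infty\frac{r^2N(t)\,dt}{t(t^2+r^2)}\le\frac{\pi A}{\sqrt2}\big\{(r/t_0)^{1/2}+(r/t_0)^{3/2}\big\}.
\]
The tilted Thorin measure gives mass at least $1/A$ to $(0,2t_0]$. Hence
\[
\Psi(t_0e^y)\ge\frac1{2A}\log\Big(1+\frac{e^{2y}}4\Big)\ge\frac{y-\log2}A.
\]
So \eqref{eq:SK} holds with $K=5A$.
\end{proof}

By Theorem \ref{thm:alg} and Jensen's inequality, condition \eqref{eq:N} bounds the expected number of evaluations by
\begin{equation}\label{eq:cost}
20+2\log_2(1+20A),\qquad\text{which is below $40$ when }A\le12\pi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pig}]
Part (a) follows from \eqref{eq:m} and Theorem \ref{thm:polar}.

For (b), apply Lemma \ref{lem:scale}(b) to P-IG$(n,0)$, with $\tau=c^2$ and $t_0=y_0^2$. For $c>0$ the variance is $-\Phi''(0)=n\{G'(c)-cG''(c)\}/(4c^3)$, so the guess in the lemma is the one stated in the theorem. By \eqref{eq:m}, $N(y^2)=\frac n\pi\int_0^ym(u)\,du$. Since $m(u)$ increases and $m(u)/u^2$ decreases, $N(y^2)/y$ increases and $N(y^2)/y^3$ decreases. To obtain \eqref{eq:N} with $A=12\pi$, it is therefore enough to show that $1/(12\pi)\le N(t_0)\le1$.

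Comparing the series for $m$ with an integral gives
\[
\tfrac12\log(1+y^2)\le m(y)\le\frac{y^2}{1+y^2}+\tfrac12\log(1+y^2)\le\tfrac32\log(1+y^2).
\]
The monotonicity above also gives $ym(y)/3\le\int_0^ym\le ym(y)$. Hence
\[
\frac L{6\pi}\le N(t_0)\le\frac{3L}{2\pi},\qquad\text{where}\quad L=ny_0\log(1+y_0^2).
\]
It suffices to check that $\frac12\le L\le2$. If $n\ge1$, then $y_0\le1$ and $L=\log(1+y_0^2)/y_0^2\in[\log2,1]$. If $n<1$, put $h=\log(e/n)>1$. Then $y_0=e^{h-1}/h$ and $L=\log(1+y_0^2)/h$. The inequality $e^{h/2-1}\ge h/2$ gives $e^{h/2}\le2y_0\le1+y_0^2\le e^{2h}$, as required. Now apply \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pg}]
By \citet*{psw}, PG$(b,c)$ is the GGC whose Thorin measure puts mass $b$ at each point $t_k=2\pi^2(k-\frac12)^2+c^2/2$, $k\ge1$. Its exponent is
\[
\Phi(\lambda)=b\log\cosh\sqrt{c^2/4+\lambda/2}-b\log\cosh(c/2),
\]
where $\log\cosh s=s+\log\{(1+e^{-2s})/2\}$ for $\Re s>0$.

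If $b\ge1$, then $b\sum t_k^{-4}\le(b\sum t_k^{-2})^2$, and Lemma \ref{lem:scale}(a) applies with $K=1$. If $b<1$, take $t_0=2\pi^2/b^2$ and $\tau=c^2/2$. The untilted law has $N(t)=b\lfloor b^{-1}(t/t_0)^{1/2}+\frac12\rfloor$, so \eqref{eq:N} holds with $A=2$. In both cases the expected cost is at most $20+2\log_241<31$.
\end{proof}

\section{Proof of Proposition \ref{prop:shape}}\label{app:shape}

We have $\Re g'(iy)=-\delta\{m(\delta y)-m(y)\}$. Mathieu's inequality, in the telescoping proof of \citet{makai}, gives
\[
0<ym'(y)=y^2\sum_{k\ge1}\frac{2k}{(k^2+y^2)^2}\le y^2\sum_{k\ge1}\Big\{\frac1{k(k-1)+y^2}-\frac1{k(k+1)+y^2}\Big\}=1.
\]
Hence $0\le m(\delta y)-m(y)\le\log\delta$. The upper bound is approached as $y\to\infty$, since $m(y)=\log y+\gamma+o(1)$. So $B_*=\delta\log\delta$, and $b+B_*=-\delta\log\mu$.

\paragraph{(a)} We use the standard inequalities, valid for $x>0$,
\[
\log x<\psi(1+x)<\log x+\frac1{2x},\qquad\psi'(1+x)<\frac1x,\qquad\psi'(x)>\frac1x+\frac1{2x^2}.
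\]
In the notation of Proposition \ref{prop:gibbs} and its proof, they give
\begin{align}
\ell''(x)&=\delta\psi'(x)-\delta^2\psi'(1+\delta x)>\frac\delta{2x^2},\nonumber\\
\ell''(x)+I(x)&=\frac\delta{x^2}+\frac\delta x\{\psi(1+x)-\psi(1+\delta x)+\log\delta\}<\frac{3\delta}{2x^2}.\label{eq:info}
\end{align}
Therefore $\varrho\ge1/3$.

\paragraph{(b)} By \eqref{eq:gB}, the untilted mixing law has
\[
N(y^2)=\frac\delta\pi\int_0^y\{\log\delta+m(u)-m(\delta u)\}\,du.
\]
The integrand lies in $[0,\log\delta]$. Take $t_0=(4\delta\log\delta)^{-2}$. For $u\le t_0^{1/2}$,
\[
m(\delta u)\le(\delta u)^2\sum_{k\ge1}k^{-3}\le\frac{1.21}{(4\log2)^2}<\frac12\log2,
\]
so the integrand is at least $\frac12\log\delta$ there. Thus $N(t_0)\ge1/(8\pi)$ and $N(t)\le(t/t_0)^{1/2}/(4\pi)$. Condition \eqref{eq:N} holds with $A=8\pi$. Lemma \ref{lem:scale}(b) with $\tau=x^2$, together with \eqref{eq:cost}, bounds the cost of drawing $\omega$.

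To draw $x$, use the rejection method in Appendix C of HPX. Let $\rho>0$ solve $\rho=\delta\log\mu+2\omega q/\rho$. Propose from the gamma law with shape $q$ and rate $\rho$, and accept with probability $e^{-\omega(x-q/\rho)^2}$. Expanding the square shows that the accepted value has the required PTN law. By Jensen's inequality, the acceptance rate is at least $e^{-\omega q/\rho^2}$. This is at least $e^{-1/2}$, because $\rho^2\ge2\omega q$.

\paragraph{(c)} Using $x$ as a test function, the gap of the HPX sampler is at most $E\Var(x\mid\tau,S)/\Var(x)$, computed under stationarity.

For the numerator, the Brascamp--Lieb inequality gives $\Var(x\mid\tau,S)\le1/(2S)$. Since $S\mid x\sim\text{P-IG}(\delta,x)$, integrating its Laplace transform gives
\[
E(S^{-1}\mid x)=\int_x^\infty2s\,e^{-\delta\{G(s)-G(x)\}}\,ds.
\]
On $[1,\infty)$ we have $G'\ge G'(1)=1$, so for $x\ge1$ this is at most $2x/\delta+2/\delta^2$. It also increases with $x$, because a larger tilt makes $S$ stochastically smaller. Hence $E(S^{-1}\mid x)\le2(x+2)/\delta$ for all $x>0$, and the numerator is at most $(\bar x+2)/\delta$.

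For the denominator, let $Z=x\ell'(x)-1$. Integration by parts gives $E(Zf)=E(xf')$ for $f=1$, $f=x$ and $f=Z$. The boundary terms vanish, since $Z=O(1+x)$ and $p$ is bounded with an exponential tail. Using \eqref{eq:info},
\[
EZ=0,\qquad E(Zx)=\bar x,\qquad EZ^2=1+E(x^2\ell'')\le1+\tfrac32\delta\le2\delta.
\]
The Cauchy--Schwarz inequality gives $\Var(x)\ge\bar x^2/(2\delta)$, and the stated bound on the gap follows.

Finally, $p(x)\propto h(x)\mu^{-\delta x}$, where $h$ does not depend on $\mu$. By Stirling's formula, $h(x)$ is asymptotic to a positive multiple of $x^{(\delta+1)/2}$. The mass of every bounded interval therefore tends to zero as $\mu\downarrow1$, and so $\bar x\to\infty$. \qed

\end{document}
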